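\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}

\title{\textbf{Large snarks whose $2$-factors\\ have only short circuits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length of a longest circuit that occurs in a $2$-factor of
a cubic graph. K\"undgen and Richter showed that this length can stay
bounded on infinite families of $2$-connected and of $3$-connected cubic
graphs. We prove that it can stay bounded for cyclic connectivity $4$ as
well. We construct infinitely many cyclically $4$-connected cubic graphs
of girth $5$ in which every circuit of every $2$-factor has length at
most $34$. With the bound $40$, such graphs exist for each even order
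$n\ge 56$. In both cases they can be chosen to be snarks or to be
$3$-edge-colourable.
\end{abstract}

\section{Introduction}

Every bridgeless cubic graph has a $2$-factor \cite{petersen}, and
several basic properties of the graph can be read off from the circuits
of its $2$-factors. The graph is hamiltonian if some $2$-factor is a
single circuit. It is \emph{colourable}, that is, it has a proper
$3$-edge-colouring, if and only if some $2$-factor has only even
circuits. The Petersen graph has neither property, since each of its
$2$-factors consists of two $5$-circuits.

For a non-hamiltonian graph it is natural to ask how long a circuit of a
$2$-factor can be. Given a bridgeless cubic graph $G$, let $\lambda(G)$
denote the largest length of a circuit that is a component of some
$2$-factor of $G$. K\"undgen and Richter \cite{KR} proved that
$\lambda(G)\ge 7$ for every non-hamiltonian $2$-connected cubic graph
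other than the Petersen graph. They also found that $\lambda$ need not
grow with the order: there are infinitely many $2$-connected cubic
graphs with $\lambda\le 10$ and infinitely many $3$-connected ones with
$\lambda\le 16$.

Examples that rely on cuts of size $2$ or $3$ are commonly regarded as
trivial in the theory of cubic graphs. A connected cubic graph is
\emph{cyclically $k$-connected} if at least $k$ edges have to be removed
to separate any two disjoint circuits. By a \emph{snark} we mean an
uncolourable cyclically $4$-connected cubic graph of girth at least~$5$.
The results of \cite{KR} leave the following question.

\begin{problem}\label{prob:main}
Does every sufficiently large cyclically $4$-connected cubic graph have
a $2$-factor with a long circuit? In other words, does $\lambda(G)$ tend
to infinity with the order of $G$ in this class?
\end{problem}

There are reasons to expect a positive answer. Cyclically $4$-connected
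cubic graphs are conjectured to have circuits of linear length (see
\cite{mazak} for a recent account). Kaiser and \v Skrekovski \cite{KS}
proved that every bridgeless cubic graph has a $2$-factor meeting all
minimal edge-cuts of size $3$ and $4$, so a $2$-factor can be made to
cross all the narrow places of the graph at once. Constructions of
snarks with large oddness, such as those in \cite{LMMS}, force many
circuits of every $2$-factor to be short, but a count of odd circuits
says nothing about the longest one. We know of no earlier infinite
family of cyclically $4$-connected cubic graphs with bounded $\lambda$.

In this paper we answer Problem~\ref{prob:main} in the negative, both
for snarks and for colourable graphs. Put
$$
\Lambda_k=\liminf_{|V(G)|\to\infty}\lambda(G),
$$
where $G$ ranges over cyclically $k$-connected cubic graphs.
Table~\ref{table} compares our bound on $\Lambda_4$ with the known
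bounds. The precise result is Theorem~\ref{thm:main} in
Section~\ref{sec:orders}.

\begin{table}[h]
\caption{Bounds on $\Lambda_k$. The lower bounds are from \cite{KR}.}
\label{table}
\begin{center}
\begin{tabular}{|c||c|rl|}
\hline
connectivity $k$ & lower bound & \multicolumn{2}{c|}{upper bound}\\
\hline\hline
2 & 7 & 10 & (K\"undgen and Richter \cite{KR})\\ \hline
3 & 7 & 16 & (K\"undgen and Richter \cite{KR})\\ \hline
4 & 7 & 34 & (Theorem~\ref{thm:main})\\ \hline
\end{tabular}
\end{center}
\end{table}

Our graphs are long chains of width four, built from two pieces of the
Petersen graph. The first piece has two edges on each side, but a
$2$-factor can pass through it at most once. A circuit that crosses two
parallel copies of it must therefore use both. The second piece steers
the two arms of such a circuit either into each other or into one and
the same copy of the first piece, where the circuit has to close.

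All graphs in this paper are finite and simple.

\section{Construction methods}\label{sec:methods}

A \emph{network} is a graph together with \emph{dangling edges}, which
have only one end, such that every vertex is incident with three edges.
In our networks the dangling edges are grouped into pairs called
\emph{connectors}. Each connector, and each of its edges, is designated
as \emph{left} or \emph{right}. To \emph{join} two connectors is to pair
the edges of one with the edges of the other, in either way, and to
merge each pair into an ordinary edge.

We use two fixed networks.

\begin{itemize}
\item The network $P$ consists of the $8$-circuit
  $a_1p_1b_1p_2a_2p_3b_2p_4$ and the chords $p_1p_3$ and $p_2p_4$. Its
  left connector is formed by dangling edges at $a_1$ and $a_2$, and its
  right connector by dangling edges at $b_1$ and $b_2$. If we attach the
  left connector to a new vertex $x$, attach the right connector to a
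  new vertex $y$, and add the edge $xy$, we obtain the Petersen graph.
  In particular, $P$ has girth $5$. This network is familiar from the
  dot product of snarks \cite{isaacs}.

\item The network $Q$ is the tree with vertices $c,d,q_1,q_2,q_3,q_4$
  and edges $cd$, $cq_1$, $cq_3$, $dq_2$, $dq_4$. Each $q_j$ carries one
  left and one right dangling edge. There are two left connectors, at
  $\{q_1,q_2\}$ and $\{q_3,q_4\}$, and two right connectors, at
  $\{q_2,q_3\}$ and $\{q_4,q_1\}$. This network arises from the Petersen
  graph by removing the ends of two edges at distance~$2$. The map that
  swaps $c$ with $d$ and sends $q_j$ to $q_{j+1}$, indices modulo $4$,
  is a symmetry of $Q$ which exchanges left and right.
\end{itemize}

An \emph{end} is a cyclically $4$-connected cubic graph $H$ with two
distinguished independent edges $e$ and $f$ such that $H-e-f$ has girth
at least $5$. Cutting $e$ and $f$ turns $H$ into a network with two
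connectors, one formed by the halves of $e$ and the other by the halves
of $f$.

Let $H$ and $H'$ be ends and let $k\ge 2$. Take a sequence of disjoint
networks
$$
B_0,\ A_1,\ B_1,\ A_2,\ \dots,\ B_{k-1},\ A_k,\ B_k
$$
chosen as follows. The network $B_0$ is obtained by cutting $H$ and has
two right connectors, while $B_k$ is obtained by cutting $H'$ and has
two left connectors. Each of $B_1,\dots,B_{k-1}$ is a copy of $Q$, and
each $A_i$ is the disjoint union of two copies of $P$. For every two
consecutive terms, join the two right connectors of the first to the two
left connectors of the second, one to one. We write $G(H,H',k)$ for any
cubic graph obtained in this way, and call $B_0,\dots,B_k$ its
\emph{blocks}. The order of $G(H,H',k)$ is
\begin{equation}\label{eq:order}
|V(H)|+|V(H')|+22k-6 .
\end{equation}

\section{Upper bound on circuit length}\label{sec:bound}

Let $F$ be a $2$-factor of a cubic graph that contains a copy $N$ of $P$
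or $Q$. The vertices of $N$ induce in $F$ a disjoint union of circuits
and paths. We call these paths, which may be single vertices, the
\emph{strands} of $N$. Each strand continues in $F$ along exactly two
dangling edges of~$N$. A strand is \emph{traversing} if one of these
edges is left and the other is right.

\begin{lemma}\label{lemma:P}
If a copy of $P$ has a traversing strand, then this is its only strand,
and it has exactly three vertices.
\end{lemma}

\begin{proof}
Complete $P$ to the Petersen graph by adding the vertices $x$ and $y$.
Suppose that there is a second strand. It uses the two remaining
dangling edges, so it is traversing too. The two strands form a circuit
with $x$ and $y$, and the edge $xy$ is a chord of this circuit. Adding
the circuits of $F$ that lie within $P$, if there are any, we get a
$2$-factor of the Petersen graph. This is impossible, because all
circuits of such a $2$-factor have length $5$ and have no chords.

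Hence there is only one strand. It forms a circuit with $x$, $y$, and
the edge $xy$, and this circuit again belongs to a $2$-factor of the
Petersen graph. Its length is $5$, so the strand has three vertices.
\end{proof}

\begin{lemma}\label{lemma:Q}
Suppose that $F$ contains exactly one edge from each left connector of a
copy of $Q$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] these two edges continue the same strand;
\item[{\rm (ii)}] these two edges continue two traversing strands whose
  right edges form one connector.
\end{itemize}
The same is true with left and right exchanged.
\end{lemma}

\begin{proof}
First assume that $cd\notin F$. Then the strands are $q_1cq_3$ and
$q_2dq_4$, and each $q_j$ is incident with exactly one dangling edge
of~$F$. This edge is left for exactly one of $q_1,q_2$ and for exactly
one of $q_3,q_4$. If the left edges are at $\{q_1,q_3\}$ or at
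$\{q_2,q_4\}$, then (i) holds. Otherwise they are at $\{q_1,q_4\}$ or at
$\{q_2,q_3\}$. Both strands are then traversing, and their right edges
are at $\{q_2,q_3\}$ or at $\{q_1,q_4\}$, respectively. This gives (ii).

Now assume that $cd\in F$. Then $F$ misses exactly one of $cq_1,cq_3$,
say $cq_i$, and exactly one of $dq_2,dq_4$, say $dq_j$. All dangling
edges at $q_i$ and $q_j$ belong to $F$, so each of these vertices is a
traversing strand. By the assumption, their left edges lie in different
connectors and are the only left edges in $F$. Since $i$ is odd and $j$
is even, $\{i,j\}$ is $\{1,4\}$ or $\{2,3\}$, and (ii) holds again.

The last statement follows from the symmetry of $Q$.
\end{proof}

\begin{proposition}\label{prop:length}
If the ends $H$ and $H'$ have at most $m$ vertices each and $k\ge 2$,
then
$$
\lambda\bigl(G(H,H',k)\bigr)\le\max\{34,\ m+20\}.
$$
\end{proposition}

\begin{proof}
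Let $C$ be a circuit of a $2$-factor $F$ of $G(H,H',k)$.

First suppose that $C$ meets at least two blocks. As $C$ is connected,
it meets two consecutive blocks $B_{i-1}$ and $B_i$. Let $L$ and $R$ be
the parts of the graph that precede and follow $A_i$, respectively. No
edge joins $L$ to $R$, so $C$ contains at least two traversing strands
of the copies of $P$ in $A_i$. By Lemma~\ref{lemma:P}, there is one in
each copy, each has three vertices, and $A_i$ has no other strands.
Consequently, $C$ consists of these two strands, a path $C_L$ in $L$,
and a path $C_R$ in $R$. Moreover, $F$ contains exactly one edge from
each connector of~$A_i$.

If $i=k$, then $C_R$ has at most $m$ vertices. If $i<k$, we apply
Lemma~\ref{lemma:Q} to $B_i$. In case (i), the path $C_R$ is a strand of
$B_i$ and has at most six vertices. In case (ii), it begins and ends
with strands of $B_i$ that lead to the two left edges of one copy of $P$
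in $A_{i+1}$. Both these edges belong to $F$, so by Lemma~\ref{lemma:P}
this copy has no traversing strand. Its two left edges therefore
continue the same strand, which completes $C_R$. Thus $C_R$ has at most
$6+8=14$ vertices.

By symmetry, $C_L$ has at most $m$ vertices if $i=1$ and at most $14$
vertices if $i>1$. Since $k\ge 2$, we cannot have both $i=1$ and $i=k$.
Hence
$$
|V(C)|\le 6+14+\max\{14,m\}=\max\{34,\ m+20\}.
$$

It remains to consider a circuit $C$ that meets at most one block. If it
meets none, it lies in a copy of $P$ and has at most eight vertices.
Suppose that it meets only $B_i$. Then every copy of $P$ met by $C$ is
adjacent to $B_i$, and $C$ uses both edges of the connector between this
copy and $B_i$. For $i\in\{0,k\}$ we get $|V(C)|\le m+16$. For $0<i<k$,
the circuit cannot meet all four copies of $P$ adjacent to $B_i$.
Otherwise $F$ would contain all eight dangling edges of $B_i$, hence
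neither $cq_1$ nor $cq_3$, and $c$ would have degree at most $1$ in~$F$.
So in this case $|V(C)|\le 6+3\cdot 8=30$.
\end{proof}

\section{Connectivity 4}\label{sec:conn}

For a set $S$ of vertices, let $\delta(S)$ be the set of edges that
leave $S$. In a cubic graph, if $S$ induces a forest with $t$
components, then $|\delta(S)|=|S|+2t$, which is at least $4$ whenever
$|S|\ge 2$. It follows that a cubic graph $G$ is cyclically
$4$-connected if and only if
\begin{equation}\label{eq:star}
|\delta(S)|\ge 4\quad\text{for every $S$ with } 2\le |S|\le |V(G)|-2 .
\end{equation}
Note that $K_4$ satisfies this condition.

To \emph{insert an edge} $st$ between two edges is to subdivide them
with new vertices $s$ and $t$ and to join $s$ to $t$. The next lemma is
well known (see \cite{wormald}); we include its short proof.

\begin{lemma}\label{lemma:insert}
Inserting an edge between two independent edges of a cyclically
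$4$-connected cubic graph yields a cyclically $4$-connected cubic graph.
\end{lemma}

\begin{proof}
Let $G'$ arise from $G$ by inserting $st$. Take a set $S$ with
$2\le|S|\le|V(G')|-2$ and put $S_0=S\cap V(G)$. If
$2\le|S_0|\le|V(G)|-2$, then
$|\delta_{G'}(S)|\ge|\delta_G(S_0)|\ge 4$. Otherwise, after replacing
$S$ with its complement if necessary, we have $S\subseteq\{s,t,v\}$ for
some vertex $v$ of $G$. The subdivided edges are independent, so $v$ is
not adjacent to both $s$ and $t$. Thus $S$ induces a forest, and
$|\delta_{G'}(S)|\ge 4$.
\end{proof}

\begin{lemma}\label{lemma:join}
Let $H$ and $H'$ be disjoint ends with distinguished edges $e,f$ and
$e',f'$. Let $J$ be obtained from $H-e-f$ and $H'-e'-f'$ by adding any
matching between the four vertices of degree $2$ in the first graph and
the four in the second. Then $J$ is cyclically $4$-connected.
\end{lemma}

\begin{proof}
We first show that $H-e-f$ is $2$-edge-connected. A cut of $H-e-f$ with
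at most one edge gives a cut of $H$ with at most three edges. By
\eqref{eq:star}, the latter surrounds a single vertex. That vertex is
incident with at most one of $e$ and $f$, so at least two of its edges
lie in $H-e-f$, a contradiction. The same holds for $H'-e'-f'$.

Now let $2\le|S|\le|V(J)|-2$. If $S$ splits both $V(H)$ and $V(H')$,
then $|\delta_J(S)|\ge 2+2$. Otherwise, by symmetry and by passing to
the complement, we may assume that $S\subseteq V(H)$. If
$|S|\le|V(H)|-2$, then $|\delta_J(S)|\ge|\delta_H(S)|\ge 4$. If $S$
contains all four ends of $e$ and $f$, then $\delta_J(S)$ contains the
four added edges. In the remaining case, $S=V(H)\setminus\{v\}$ where
$v$ is an end of $e$ or $f$, and $|\delta_J(S)|=3+2$.
\end{proof}

\begin{proposition}\label{prop:conn}
The graph $G=G(H,H',k)$ is cyclically $4$-connected and has girth $5$.
\end{proposition}

\begin{proof}
In each copy of $P$ take the paths $a_1p_1b_1$ and $a_2p_3b_2$, and in
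each copy of $Q$ take the vertices $q_1,\dots,q_4$. Together with the
edges between consecutive terms of the sequence, they form four disjoint
paths from $B_0$ to $B_k$. Let $J$ consist of $B_0$, $B_k$, and one edge
in place of each of these paths. By Lemma~\ref{lemma:join}, $J$ is
cyclically $4$-connected.

We rebuild $G$ from $J$ by creating $A_1,B_1,\dots,A_k$ in this order.
Before each of these terms is created, the four edges that enter $B_k$
are pairwise independent, and we build the term on them as follows.

To build a copy of $Q$, insert $q_1q_3$ between two of the four edges
and $q_2q_4$ between the other two. Then insert $cd$ between $q_1q_3$
and $q_2q_4$.

To build a copy of $P$ on two edges $u_1v_1$ and $u_2v_2$, where $v_1$
and $v_2$ lie in $B_k$, first insert $a_1b_2$ with $a_1$ on $u_1v_1$ and
$b_2$ on $u_2v_2$. Next insert $b_1a_2$ with $b_1$ on $a_1v_1$ and $a_2$
on $u_2b_2$. This creates the $4$-circuit $a_1b_1a_2b_2$. Finally,
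insert $p_1p_3$ between $a_1b_1$ and $a_2b_2$, and insert $p_2p_4$
between $b_1a_2$ and $b_2a_1$.

Every insertion takes place between independent edges, so $G$ is
cyclically $4$-connected by Lemma~\ref{lemma:insert}.

As for the girth, a circuit contained in a block or in a copy of $P$ has
length at least $5$, and $P$ contains a $5$-circuit. Any other circuit
both meets and leaves some copy of $P$. It has at least three vertices
in this copy, because $a_1,a_2,b_1,b_2$ are pairwise non-adjacent. It
has at least two vertices outside, because the four edges leaving the
copy end at distinct vertices.
\end{proof}

\section{Colourability and orders}\label{sec:orders}

The colouring property of $P$ used in the next proof is standard
\cite{isaacs,LMMS}.

\begin{lemma}\label{lemma:colour}
The graph $G(H,H',k)$ is colourable if and only if both $H$ and $H'$ are
colourable.
\end{lemma}

\begin{proof}
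Consider a $3$-edge-colouring of $P$. Since $P$ has an even number of
vertices, each colour occurs on an even number of dangling edges. If the
two edges of one connector had different colours, the other connector
would carry the same two colours. Giving $xy$ the third colour would
then colour the Petersen graph. Hence each connector is monochromatic.

Conversely, the colours of the two connectors can be prescribed
arbitrarily. To see this, colour the $8$-circuit alternately with $2$
and $3$, and colour all other edges with $1$. The path with colours $1$
and $2$ that starts with the dangling edge at $a_1$ must end with the
dangling edge at $a_2$; otherwise exchanging the colours on it would
make the left connector non-monochromatic. This exchange gives a
colouring in which the connectors have colours $2$ and $1$. All other
combinations follow by permuting the colours.

Thus $G(H,H',k)$ is colourable if and only if every block has a
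colouring with monochromatic connectors. Such colourings correspond to
colourings of the graph obtained from the block by merging the two edges
of each connector into one edge. This graph is $H$ for $B_0$, it is $H'$
for $B_k$, and it is the colourable graph $K_{3,3}$ for every copy
of~$Q$.
\end{proof}

\begin{lemma}\label{lemma:ends}
For every even $m\ge 8$ there is a colourable end of order $m$.
\end{lemma}

\begin{proof}
We construct an end $H$ with a hamiltonian circuit $Z$ that avoids $e$
and~$f$. This suffices, because hamiltonian cubic graphs are colourable.

For $m=8$, replace the dangling edges of $P$ with the edges $e=a_1a_2$
and $f=b_1b_2$, and let $Z$ be the $8$-circuit of $P$. The resulting
graph arises from the complete graph on $\{a_1,b_1,a_2,b_2\}$ by
inserting $p_1p_3$ and $p_2p_4$, so it is cyclically $4$-connected. The
graph $H-e-f$ has girth $5$.

Given such an end of order $m$, let $g=a_1w$ be an edge of $Z$. In
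$H-e-f$, the vertex $a_1$ is incident with no chord of $Z$. Hence at
most seven edges of $Z$ meet $g$ or are joined to $g$ by an edge of
$H-e-f$: five consecutive edges centred at $g$, and at most two edges at
the other end of a chord from $w$. As $m\ge 8$, we can choose an edge
$g'$ of $Z$ that is not among them. Insert an edge between $g$ and $g'$.
The new graph is cyclically $4$-connected by Lemma~\ref{lemma:insert},
and $Z$ becomes a hamiltonian circuit of it. Every circuit through the
inserted edge that avoids $e$ and $f$ has length at least $5$. We have
obtained the required end of order $m+2$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{thm:main}
In each of the following two cases there exist a snark and a colourable
cyclically $4$-connected cubic graph, both of order $n$ and girth $5$,
in which every circuit of every $2$-factor has length at most $\ell$:
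\begin{itemize}
\item[{\rm (i)}] $n=22k+12$ for an integer $k\ge 2$, and $\ell=34$;
\item[{\rm (ii)}] $n\ge 56$ is even, and $\ell=40$.
\end{itemize}
In particular, $\Lambda_4\le 34$.
\end{theorem}

\begin{proof}
We use the graphs $G(H,H',k)$. By Proposition~\ref{prop:conn}, they are
cyclically $4$-connected and have girth $5$, and by
Lemma~\ref{lemma:colour} their colourability is decided by the ends.
Every snark with any two independent edges is an uncolourable end. We
need two such ends: the Petersen graph, and the Blanu\v sa snark of
order $18$ \cite{blanusa,isaacs}.

For (i), let $H'$ be the colourable end of order $8$ from
Lemma~\ref{lemma:ends}, and let $H$ be either the Petersen graph or a
colourable end of order $10$. By \eqref{eq:order}, the order of
$G(H,H',k)$ is $22k+12$. Proposition~\ref{prop:length} with $m=10$ gives
$\lambda\le 34$.

For (ii), write $n=s+22k-6$ with $k\ge 2$ and
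$s\in\{18,20,\dots,38\}$. By Lemma~\ref{lemma:ends}, the number $s$ is
the total order of two colourable ends with at most $20$ vertices each.
It is also the total order of the Petersen graph (if $s\le 30$) or the
Blanu\v sa snark (if $s\ge 32$) and a colourable end with at most $20$
vertices. In either case $G(H,H',k)$ has order $n$, and
Proposition~\ref{prop:length} with $m=20$ gives $\lambda\le 40$.
\end{proof}

The graphs of Theorem~\ref{thm:main} do contain long circuits. Any two
of the four paths from the proof of Proposition~\ref{prop:conn}, closed
up within $B_0$ and $B_k$, form a circuit of length at least $8k$, which
is linear in the order. The theorem says that no circuit of length
greater than $\ell$ can be completed to a $2$-factor.

We have not determined the exact value of $\Lambda_4$. Our argument also
does not extend to higher cyclic connectivity, since every copy of $P$
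is surrounded by a cycle-separating $4$-edge-cut. We therefore end with
the next case.

\begin{problem}
Is $\Lambda_5$ finite?
\end{problem}

\end{document}
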